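\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\SS}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\define}[1]{\textbf{#1}}

\title[Mirrors and hidden symmetries]{Mirrors and Hidden Symmetries of $(\epsilon,d_L)$-Twisted Knot Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffman, Millichap, and Worden proved that $(\epsilon,d_L)$-twisted knot complements, which are long Dehn fillings of fully augmented link complements, have no hidden symmetries. We give a short proof of their theorem. The reflection surface of the link confines the full-sized horoballs to equally spaced parallel lines, which excludes cusp rotations of order 3 and 6 at once. A rotation of order 4 is excluded by reducing matrices modulo 2.
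\end{abstract}

\maketitle

\section{Introduction}

A \define{hidden symmetry} of a finite volume hyperbolic $3$-manifold $M$ is an isometry between finite covers of $M$ that is not the lift of an isometry of $M$. Such maps are the main obstacle to understanding when two hyperbolic knot complements are \define{commensurable}, that is, have a finite cover in common. Reid and Walsh \cite{RW08} conjectured that no commensurability class contains more than three of them, and Boileau, Boyer, Cebanu, and Walsh \cite{BBCW12} confirmed this in the absence of hidden symmetries. For many years the only knots known to have hidden symmetries were the figure-8 knot and the two dodecahedral knots \cite{NR92}. DeBlois, Gharagozlou, and Hoffman \cite{DGH} have now found four more. Hidden symmetries have been excluded for non-arithmetic $2$-bridge knots \cite{RW08}, for certain pretzel knots \cite{Mil17}, and for various families of Dehn fillings \cite{CDM,CDHMMW,Mon}.

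One very large family comes from fully augmented links (FALs). Encircling each twist region of a knot diagram by a crossing circle, and removing all full twists, produces an FAL $L$. Filling the crossing circles along slopes $\frac{1}{q_j}$ puts twists back, and when the $|q_j|$ are large the resulting knot complement is $(\epsilon,d_L)$-twisted (Definition \ref{def:twisted}). Our purpose is to give a simpler proof of the following theorem of Hoffman, Millichap, and Worden.

\begin{thm}[{\cite[Theorem 1.2]{HMW}}]\label{thm:main}
No $(\epsilon,d_L)$-twisted knot complement has hidden symmetries.
\end{thm}

We begin as \cite{HMW} does. A hidden symmetry gives a rotation of order $3$, $4$, or $6$ on the cusp. This rotation survives drilling out the short geodesics, and it then preserves the Futer--Purcell horoball packing \cite{FP07} of the FAL complement. The use of horoball symmetries for this purpose goes back to Millichap's work on pretzel knots \cite{Mil17}.

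The real work is to show that the rotation cannot exist. In \cite{HMW}, order $3$ is treated by fitting horoballs into a hexagonal pattern and then applying an Euler characteristic argument to the nerve of a circle packing. Order $4$ is treated by comparing two square patterns with the faces of the polyhedra, building a fundamental domain, finding the singular locus of the quotient, and examining its orbifold fillings. The order $4$ case can instead be quoted from Hoffman \cite{Hof22}, who showed that no knot complement covers an orbifold with an $\SS^2(2,4,4)$ cusp. His proof relies on the geometrization of cyclic orbifolds and on a cosmetic surgery result from \cite{BBCW12}. We use none of these arguments, and we quote no lemma of \cite{HMW}.

\subsection{FAL horoball results}
We define the horoballs directly from the reflection planes of the FAL complement. A single inversion then shows both that they form a packing and that, in suitable coordinates, \emph{the center of every full-sized horoball has integer real part} (Lemma \ref{lem:packing}). As $0$ and $1$ are such centers, a rotation through an angle $\theta$ can preserve the packing only if $\cos\theta\in\ZZ$. This disposes of orders $3$ and $6$.

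In order $4$ the same lemma shows that the centers are the Gaussian integers, and the Euclidean algorithm puts the link group inside $\PGL_2(\ZZ[i])$. Its image modulo $2$ has at least three elements because the knot has one component. It has at most two because the meridian generates the homology of a knot complement. The checkerboard of horoballs that we meet on the way also appears in \cite[Proposition 3.6]{HMW}, and the reduction modulo $2$ is an algebraic counterpart of the cusp-killing argument of \cite{Hof14} and \cite[Lemma 3.8]{HMW}.

\subsection{Paper Organization}
Section \ref{sec:background} constructs the packing, defines twisted fillings, and states the published results that we need. Section \ref{sec:rigid} rules out rigid cusps and deduces Theorem \ref{thm:main}.

\section{Background}\label{sec:background}

Manifolds and orbifolds are orientable and of finite volume. We use the upper half-space model of $\HH^3$, with boundary $\CC\cup\{\infty\}$, and diameters are Euclidean. The stabilizer of a point $v$ in a group $G$ is written $G_v$.

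\subsection{Fully Augmented Link Complements}
Let $L=K_0\sqcup C_1\sqcup\dots\sqcup C_n$ be an FAL obtained from a prime, twist-reduced diagram with $n\ge2$ twist regions. It has one planar component $K_0$ and crossing circles $C_j$, and half-twists are allowed. Put $N=\SS^3\setminus L$.

\subsubsection{Polyhedra and mirrors}
We start from the decomposition of Agol and D.~Thurston.

\begin{thm}[{\cite[Appendix]{Lac04}, \cite[\S2]{FP07}}]\label{thm:poly}
The manifold $N$ is hyperbolic, and is glued from a right-angled ideal polyhedron $P_1$ and its mirror image $P_2$. Their faces are checkerboard colored, shaded and unshaded. Each shaded face is a triangle with one vertex on a crossing circle and two on $K_0$. Each unshaded face is glued to its mirror image. The two shaded faces of $P_k$ at a crossing circle vertex are glued to one another if that circle has no half-twist, and otherwise each is glued to the mirror image of the other.
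\end{thm}

Write $N=\HH^3/\Gamma$. A \define{cusp point} is a parabolic fixed point of $\Gamma$. Borrowing the colors of \cite{HMW}, we call it \define{blue} if it lies over $K_0$ and \define{red} if it lies over a crossing circle. The blue points form a single $\Gamma$-orbit.

The gluing rules are symmetric in $P_1$ and $P_2$, so exchanging the polyhedra is an isometry of $N$ that fixes the unshaded faces pointwise (see also \cite[\S2]{Pur11}). A \define{mirror} is a plane in $\HH^3$ such that reflection in it is a lift of this isometry. We need only two facts about mirrors.
\begin{enumerate}[label=(M\arabic*)]
\item The product of the reflections in two mirrors lies in $\Gamma$. Since $\Gamma$ has no elliptic elements, distinct mirrors are disjoint.
\item Every cusp point is a vertex of an ideal triangle that has one red and two blue vertices, and whose sides lie in mirrors perpendicular to it. (Lift a shaded face.)
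\end{enumerate}

\subsubsection{Horoball packing}
At least two mirrors pass through each cusp point $v$. The mirrors through $v$ cut a horosphere centered at $v$ in a discrete family of parallel lines. This family is invariant under reflection in each of its members, so it is equally spaced. Let $H_v$ be the horoball at $v$ on whose boundary the spacing is $1$, and give it the color of $v$. The group $\Gamma$ permutes these horoballs.

Coordinates are \define{standard} if a triangle as in (M2) has vertices $0,1,\infty$, in any order. There are then mirrors over the lines $\re z=0$ and $\re z=1$ and over the circle $|z-\frac12|=\frac12$. A vertical mirror between the first two would cross the third. Hence the vertical mirrors lie over the lines $\re z\in\ZZ$, and $\partial H_\infty$ is at height $1$. By (M1), $\Gamma$ contains $z\mapsto z+2$ and $z\mapsto z/(2z+1)$. Let
\[ F=\{v\in\CC : v \text{ is a cusp point and } H_v \text{ has diameter } 1\} \]
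be the set of centers of \define{full-sized} horoballs.

\begin{lem}\label{lem:packing}
In standard coordinates, every $H_v$ with $v\ne\infty$ has diameter at most $1$. Moreover
\[ 0\in F,\qquad F+1=F,\qquad \re v\in\ZZ\ \text{ for all } v\in F. \]
\end{lem}

\begin{proof}
A non-vertical mirror lies between two consecutive vertical ones, so it has diameter at most $1$. Let $H_v$ have diameter $d$, and invert in the sphere of radius $\sqrt d$ about $v$. This carries $H_v$ to the horoball at height $1$, so it carries the mirrors through $v$ to parallel vertical planes spaced $1$ apart. A plane at distance $\delta>0$ from $v$ comes from a mirror of diameter $d/\delta$. Take $\delta$ to be the least positive distance that occurs. Then
\[ d\le\delta\le1 . \]

If $d=1$ then $\delta=1$, so one of the planes passes through $v$. Thus $v$ lies on a vertical mirror, and $\re v\in\ZZ$. The two neighboring planes come from mirrors of diameter $1$, which touch vertical mirrors at $v+1$ and $v-1$.

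Conversely, suppose that a mirror of diameter $1$ touches a vertical mirror at $v$. The product of the two reflections is parabolic, so $v$ is a cusp point. In the picture above one plane passes through $v$, so all the distances are integers, and $d/k=1$ for some integer $k\ge1$. Hence $d=1$. This shows that $0\in F$ and, with the previous paragraph, that $F\pm1\subset F$.
\end{proof}

Any cusp point can be placed at $\infty$ in standard coordinates. So the horoballs $H_v$ have disjoint interiors, and each red one is tangent to a blue one. They form the packing of Futer and Purcell \cite[\S3]{FP07}, where related estimates on the unshaded faces can be found.

\subsection{Twisted Fillings of FAL Complements}
Let $v_0$ be the volume of the regular ideal tetrahedron, and set $d_L=4\vol(N)/v_0$. We write $X_{\ge\epsilon}$ for the $\epsilon$-thick part of $X$.

\begin{defin}[{\cite[Definition 2.4]{HMW}}]\label{def:twisted}
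Let $M$ be a hyperbolic knot complement obtained from $N$ by filling each $C_j$ along a slope $\frac1{q_j}$. It is \define{$(\epsilon,d_L)$-twisted} if $N_{\ge\epsilon}$, $M_{\ge\epsilon}$, and $M_{\ge\epsilon/d_L}$ are all homeomorphic to the exterior of $L$.
\end{defin}

As in \cite{HMW}, these are the identifications given by the filling: the thin part of $N$ consists of its cusps, and each of the two thin parts of $M$ consists of its cusp and the filling solid tori. In terms of lengths:
\begin{enumerate}[label=(T\arabic*)]
\item $N$ has no closed geodesic shorter than $\epsilon$.
\item The cores of the filling solid tori are geodesics shorter than $\epsilon/d_L$, and every closed geodesic of $M$ shorter than $\epsilon$ runs around one of them.
\end{enumerate}

A cusp of an orbifold is \define{rigid} if its peripheral group contains a rotation of order $3$, $4$, or $6$. Besides Mostow--Prasad rigidity and the fact that filling decreases volume \cite[Theorem 6.5.6]{Thu}, we use the following standard results.

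\begin{thm}\label{thm:standard}\hfill
\begin{enumerate}
\item \cite{Rei91} The only arithmetic hyperbolic knot complement is that of the figure-8 knot.
\item \cite[Corollary 6.2]{Ad92}, \cite{NR92b} A non-arithmetic cusped hyperbolic $3$-orbifold has volume at least $v_0/4$.
\item \cite[Proposition 9.1]{NR92} A non-arithmetic hyperbolic knot complement with hidden symmetries covers an orbifold with a rigid cusp.
\end{enumerate}
\end{thm}

The twisting hypothesis enters only through the next lemma, whose degree estimate is the one for which $d_L$ was designed in \cite{HMW}.

\begin{lem}\label{lem:cores}
An $(\epsilon,d_L)$-twisted knot complement $M$ is non-arithmetic. Every Kleinian group $\Pi$ that contains $\pi_1(M)$ with finite index permutes the lifts of the cores to $\HH^3$.
\end{lem}

\begin{proof}
The product of $z\mapsto z+2$ and $z\mapsto z/(2z+1)$ has trace $6$, so (T1) gives $\epsilon\le2\cosh^{-1}3<4$. If $M$ were the figure-8 knot complement, then $\vol(N)>2v_0$ and $d_L>8$, and the cores would be shorter than $\frac12$. But the shortest geodesic of that manifold has length $1.08\ldots$. So $M$ is non-arithmetic.

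By Theorem \ref{thm:standard}(2), the index of $\pi_1(M)$ in $\Pi$ is at most $4\vol(M)/v_0<d_L$. Let $\gamma\in\pi_1(M)$ represent a core, and let $g\in\Pi$. Then $g\gamma^kg^{-1}\in\pi_1(M)$ for some $k$ with $1\le k<d_L$. This element has translation length less than $\epsilon$, so by (T2) its axis covers a core.
\end{proof}

\section{Rigid cusps and FALs}\label{sec:rigid}

Theorem \ref{thm:main} will follow from the statement below, in which the filling slopes are arbitrary.

\begin{thm}\label{thm:rigid}
Let $M$ be a hyperbolic knot complement obtained by filling the crossing circles of $N$, such that the cores form a geodesic link $\Sigma$. Let $\Pi$ be a Kleinian group that contains $\pi_1(M)$ with finite index and permutes the lifts of the cores. Then the cusp of $\HH^3/\Pi$ is not rigid.
\end{thm}

We suppose throughout this section that the cusp is rigid, and reach a contradiction in Section \ref{sec:proof}. Fix standard coordinates for $N$ in which $\infty$ and $0$ are blue and $1$ is red. For each red point $v$, let $s_v\in\Gamma_v$ represent the filling slope; it is well defined up to inversion. We first transfer the rotation from $M$ to $N$ (compare \cite[Proposition 2.6, Lemma 3.2]{HMW}).

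\begin{lem}\label{lem:drill}
There is a group $\Lambda$ with $\Gamma\le\Lambda\le\PGL_2(\CC)$ such that:
\begin{enumerate}
\item $\Lambda$ permutes the horoballs $H_v$ and preserves their colors.
\item $gs_vg^{-1}=s_{g(v)}^{\pm1}$ for all $g\in\Lambda$ and all red $v$. In particular, if $g$ fixes a red point then its derivative there is $\pm1$.
\item $\Lambda$ contains a map $\sigma(z)=\zeta z+b$, with $\zeta$ a root of unity of order $3$, $4$, or $6$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M_0\to M$ be the finite regular cover given by the intersection of the $\Pi$-conjugates of $\pi_1(M)$, and let $\Sigma_0\subset M_0$ be the preimage of $\Sigma$. Then $M_0\setminus\Sigma_0$ is a finite regular cover of $M\setminus\Sigma\cong N$, corresponding to a normal subgroup $\Gamma_0$ of $\Gamma$. The elements of $\Gamma_0$ represented by meridians of $\Sigma_0$ form the set $S=\{s_v^{\pm1}: v\text{ red}\}$. Define $\Lambda$ to be the group of all $g\in\PGL_2(\CC)$ with $g\Gamma_0g^{-1}=\Gamma_0$ and $gSg^{-1}=S$. It contains $\Gamma$.

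The cusp points are the parabolic fixed points of $\Gamma_0$, and the red ones are those fixed by an element of $S$. So $\Lambda$ permutes the points of each color, and the formula in (2) holds. For the rest of (2), note that conjugation by $z\mapsto az+b$ multiplies translations by $a$.

For the same reason, an element $z\mapsto az+b$ of $\Lambda_\infty$ has $|a|=1$, since it normalizes the lattice $\Gamma_0\cap\Gamma_\infty$. Thus $\Lambda_\infty$ preserves $H_\infty$. As $\Gamma$ is transitive on blue points, $\Lambda=\Gamma\Lambda_\infty$, and so $\Lambda$ permutes the blue horoballs. A red $H_v$ is the largest horoball at $v$ whose interior misses the blue ones. This proves (1).

A peripheral rotation in $\Pi$ of order $3$, $4$, or $6$ induces an isometry of $M_0$. This isometry preserves a cusp, and acts on the fundamental group of that cusp with the same order. It also preserves $\Sigma_0$, so it restricts to a homeomorphism of $M_0\setminus\Sigma_0$ that permutes meridians. We obtain an automorphism of $\Gamma_0$ that preserves $S$ and acts with order $3$, $4$, or $6$ on the stabilizer of a blue point. By Mostow--Prasad rigidity it is conjugation by an isometry $\sigma$, and after conjugating by an element of $\Gamma$ we may take the blue point to be $\infty$. Then $\sigma$ is a similarity of $\CC$ whose linear part has order $3$, $4$, or $6$. Such a linear part is a rotation, which proves (3).
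\end{proof}

\subsection{Order 3 and order 6 symmetries}
These are excluded immediately by Lemma \ref{lem:packing}.

\begin{lem}\label{lem:order}
We have $\zeta=\pm i$ and $F=\ZZ[i]$.
\end{lem}

\begin{proof}
The map $\sigma$ preserves $F$, which contains $0$ and $1$. Hence $\re\zeta=\re\sigma(1)-\re\sigma(0)$ is an integer, and $\zeta=\pm i$. Since $F+1=F$, applying $\sigma$ gives $F+i=F$, so $F\supset\ZZ[i]$. Distinct points of $F$ are at least $1$ apart, so $F$ contains nothing else.
\end{proof}

\subsection{Order 4 symmetries}
We now find generators for $\Lambda$. A Gaussian integer is \define{even} if it is divisible by $1+i$, and \define{odd} otherwise. Congruences are modulo $2\ZZ[i]$, so that the even classes are $0$ and $1+i$, and the odd classes are $1$ and $i$. Put $\rho(z)=iz$.

\begin{lem}\label{lem:stab}
The group $\Lambda_\infty$ consists of the maps $z\mapsto uz+b$ with $u^4=1$ and $b\equiv0$. Even Gaussian integers are blue and odd ones are red. The red points form a single $\Lambda$-orbit.
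\end{lem}

\begin{proof}
Since $\Lambda_\infty$ preserves $F=\ZZ[i]$, its elements have the form $z\mapsto uz+b$ with $u^4=1$ and $b\in\ZZ[i]$. It contains $z\mapsto z+2$ and, by conjugating with $\sigma$, also $z\mapsto z+2i$. So congruent points have the same color.

Consider any element $z\mapsto iz+b$ of $\Lambda_\infty$; one of $\sigma^{\pm1}$ has this form. The image $b$ of $0$ is blue, so $b\not\equiv1$. The image $i+b$ of $1$ is red, so $b\not\equiv i$. If $b\equiv1+i$, then $\Lambda$ contains $z\mapsto iz+1-i$, which fixes the red point $1$, contrary to Lemma \ref{lem:drill}(2). Hence $b\equiv0$. It follows that $\rho\in\Lambda$, and composing with powers of $\rho$ gives the description of $\Lambda_\infty$.

The point $i=\rho(1)$ is red. The point $1+i$ is fixed by $z\mapsto iz+2$, so it is blue by Lemma \ref{lem:drill}(2). The red points of $F$ are therefore the odd ones, and these form one $\Lambda_\infty$-orbit. Finally, every red horoball is tangent to a blue one, so $\Gamma$ moves its center into $F$.
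\end{proof}

\begin{lem}\label{lem:gens}
The group $\Lambda$ is generated by $\Lambda_\infty$ and the maps
\[ h_v(z)=v+\frac1{z-v},\qquad v\in\ZZ[i]\text{ even}. \]
\end{lem}

\begin{proof}
Let $v$ be even, and choose $g\in\Gamma$ with $g(v)=\infty$, say $g(z)=w+u/(z-v)$. The horoballs $H_v$, $H_\infty$, $H_{v+1}$ are mutually tangent, hence so are their images $H_\infty$, $H_w$, $H_{w+u}$. Thus $w$ is a blue point of $F$, and $u^4=1$. By composing with an element of $\Lambda_\infty$ we can replace $u$ by any fourth root of unity, and $w$ by any congruent point. If $w\not\equiv v$, then $\Lambda$ therefore contains
\[ z\mapsto v+1-i+\frac{i}{z-v}. \]
This map fixes the red point $v+1$ with derivative $-i$, which is impossible. So $w\equiv v$, and $h_v\in\Lambda$.

It remains to show that a product of the $h_v$ takes any given blue point $x\in\CC$ to $\infty$. We use the Euclidean algorithm. Every complex number other than an odd Gaussian integer is at distance less than $1$ from an even one, so $|x-v|<1$ for some even $v$. Either $h_v(x)=\infty$, or $h_v$ multiplies the diameter of $H_x$ by $|x-v|^{-2}>1$, and we repeat. The process stops because the packing is doubly periodic, so that only finitely many diameters exceed a given positive number.
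\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The generators in Lemma \ref{lem:gens} lie in $\PGL_2(\ZZ[i])$. So we may reduce $\Lambda$ to $\PGL_2(R)$, where $R=\ZZ[i]/(2)$; we denote images by a bar. In $R$ we have $i^2=1$, and $iv=v$ and $vw=0$ for even $v,w$. The translations in $\Lambda_\infty$ reduce to the identity, so $\bar\Lambda$ is generated by
\[
\bar\rho=\begin{pmatrix} i&0\\0&1\end{pmatrix}
\quad\text{and}\quad
\bar h_v=\begin{pmatrix} v&1-v^2\\1&-v\end{pmatrix}=\begin{pmatrix} v&1\\1&v\end{pmatrix}.
\]
Up to scalars,
\[
\bar\rho^{\,2}=1,\qquad
\bar h_v\bar h_w=\begin{pmatrix}1&v+w\\v+w&1\end{pmatrix},\qquad
\bar\rho\,\bar h_v=\begin{pmatrix} v&i\\1&v\end{pmatrix}=\bar h_v\,\bar\rho .
\]
Hence $\bar\Lambda$ is abelian, and each of its elements has order at most $2$.

Since $M$ is a knot complement, $H_1(M)$ is generated by a peripheral class. So $H_1(N)$ is generated by the images of $\Gamma_\infty$ and of the $s_v$, and the same is true of its quotient $\bar\Gamma$. Now $\Gamma_\infty$ consists of translations, so its image is trivial. By Lemmas \ref{lem:drill}(2) and \ref{lem:stab}, the $s_v$ are all conjugate in $\Lambda$ up to inversion, so they all have the same image. Therefore $|\bar\Gamma|\le2$.

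On the other hand, $\Gamma$ has elements that take $\infty$ to each of the blue points $\infty$, $0$, and $1+i$. Up to units, their first columns are $(1,0)$, $(0,1)$, and $(1+i,1)$. No two of these are proportional over $R$, so $|\bar\Gamma|\ge3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be $(\epsilon,d_L)$-twisted. It is non-arithmetic by Lemma \ref{lem:cores}. If it had hidden symmetries, then by Theorem \ref{thm:standard}(3) it would cover an orbifold $\HH^3/\Pi$ with a rigid cusp. By Lemma \ref{lem:cores} the group $\Pi$ would permute the lifts of the cores, contradicting Theorem \ref{thm:rigid}.
\end{proof}

\begin{rem}
In Theorem \ref{thm:rigid}, the assumption that $M$ is a knot complement was used only to know that its cusp carries $H_1(M;\ZZ/2\ZZ)$. Some such assumption is needed, since there are arbitrarily long one-cusped fillings of the Borromean rings that cover orbifolds with a rigid cusp \cite{CDHMMW}.
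\end{rem}

\end{document}
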